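\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\proj}{proj}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\X}{{\mathcal X}}

\begin{document}

\title{Convexity of $g$-polytopes over $\tau$-tilting infinite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $A$ be a finite-dimensional algebra over any field. We show that the closure of the $g$-polytope of $A$ is convex if and only if every exchange triangle of two-term silting complexes has at most two indecomposable middle terms. In that case the closure is a polyhedron with finitely many facets and the $g$-vector fan is dense. It follows that these algebras satisfy Demonet's lattice point conjecture and, if the field is algebraically closed, the second brick-Brauer--Thrall conjecture.\footnote{16G10, 16E35, 52B20; silting complex, $g$-vector fan, $g$-polytope, $g$-tame algebra, brick}
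\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

The two-term presilting complexes over a finite-dimensional algebra $A$ determine a simplicial fan in the real Grothendieck group of the category of projective modules, see \cite{AIR}, \cite{DIJ}. This is the $g$-vector fan of $A$. It covers the whole space exactly when it is finite, that is, when $A$ is $\tau$-tilting finite \cite{AsaiWall}. Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM} cut off each cone at the primitive lattice points on its rays and studied the union $P(A)$ of the resulting simplices, the $g$-polytope of $A$. They call $A$ pairwise $g$-convex if the union of any two adjacent maximal simplices is convex, which amounts to each exchange triangle having at most two indecomposable middle terms. For $\tau$-tilting finite algebras they proved, \cite[\S 5]{AHIKM}, that this local condition is equivalent to convexity of $P(A)$, and that $P(A)$ is then a reflexive polytope.

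Our concern is the problem which that theorem leaves open, namely what the local condition means when the fan is infinite. The Kronecker algebra shows that $P(A)$ itself need not be convex, so the question is whether its closure must be. Since $P(A)$ spans the two opposite coordinate orthants, a positive answer forces the fan to be dense, in other words it forces $A$ to be $g$-tame. Density is known for special biserial algebras, by Aoki and Yurikusa \cite{AoYu}, and for tame algebras, by Plamondon and Yurikusa \cite{PlYu}. Those proofs use a surface model and the theory of tame algebras respectively. Neither is available under a hypothesis on exchange triangles alone.

We answer the question positively, with no restriction on the field or on the representation type. By Theorem \ref{main}, an algebra is pairwise $g$-convex if and only if the closure of $P(A)$ is convex. The fan is then dense, and the closure is cut out by finitely many inequalities $\ell\leq 1$, where each linear form $\ell$ has coefficients in $\{0,1,-1\}$. The recession cone of this polyhedron is Asai's purely non-rigid region, which is therefore a rational polyhedral cone (\ref{recession}). Asai \cite{AsaiNonrigid} had determined that region for special biserial algebras.

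In the finite case one can pass from local to global convexity by following a general line segment from one cone to the next. In the infinite case a general segment may run through infinitely many cones and leave the fan, see \ref{kronecker}, and the hypothesis says nothing directly about the points where it leaves. We deal with this by showing that, for every algebra, the function which counts the indecomposable summands of a presilting complex has a natural continuous extension to the whole real Grothendieck group. Where this extension is positive it is, by $\tau$-tilting reduction and induction, a difference of two convex functions. The main point, proved in Section \ref{seclocal}, is that along a wall which is outside the fan the function being subtracted bends no more than the other.

Demonet \cite{Dem} asked whether an algebra must be $\tau$-tilting finite if its fan contains every lattice point. Mousavand and Paquette \cite{MoPa} have shown that, over an algebraically closed field, a positive answer implies the second brick-Brauer--Thrall conjecture; see also \cite{AsaiBicompact}. We obtain both conjectures for pairwise $g$-convex algebras (\ref{demonet}). In Section \ref{secfurther} we extend this, using Diophantine approximation of a limiting ray, to algebras where the local condition holds only after weighting and with finitely many exceptional complexes. We do not prove Demonet's conjecture in general.

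\section{Background}\label{secback}

Throughout, $k$ is a field and $A$ is a basic finite-dimensional $k$-algebra with indecomposable projective modules $P_1,\dots,P_n$ and corresponding simple modules $S_1,\dots,S_n$. Modules are finite-dimensional. For the purposes of induction we allow the zero algebra, with $n=0$.

\subsection{Two-term silting complexes}

Set $K(A)=K_0(\proj A)$ and $V(A)=K(A)\otimes\R$. The elements of $K(A)$ are the {\bf lattice points}. For $\theta=\sum_i\theta_i[P_i]\in V(A)$ and a module $L$ we put
$$\|\theta\|=\max_i|\theta_i|,\qquad \theta(L)=\sum_i\theta_i\dim\Hom(P_i,L).$$

We work in the homotopy category of bounded complexes of projective modules. By a {\bf presilting} complex we always mean a two-term complex $X=(X^{-1}\to X^0)$ with $\Hom(X,X[1])=0$. Its class is $[X]=[X^0]-[X^{-1}]\in K(A)$. It is {\bf silting} if it has $n$ pairwise non-isomorphic indecomposable summands. We write $\X$ for the set of isomorphism classes of indecomposable presilting complexes, and $A$ is {\bf $\tau$-tilting finite} if $\X$ is finite. If $U=U_1\oplus\dots\oplus U_r$ is basic presilting, with each $U_j\in\X$, then $C(U)$ denotes the cone of non-negative real combinations of the $[U_j]$. The union of all these cones is the support of the {\bf $g$-vector fan} and is denoted $|\Sigma(A)|$.

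\begin{theorem}\label{silting} (see \cite{AIR}, \cite{Aih}, \cite{AiIy}, \cite{DIJ})

\noindent (a) Every presilting complex is a direct summand of a silting complex, and has at most $n$ non-isomorphic indecomposable summands. The classes of the indecomposable summands of a basic silting complex form a $\Z$-basis of $K(A)$.

\noindent (b) If $U$ is basic presilting with $n-1$ summands then there are exactly two complexes $X,X'\in\X$ which complete $U$ to a silting complex. They may be labelled so that there is a non-split triangle $X\to E\to X'\to X[1]$ with $E\in\add U$.

\noindent (c) If $U$ is presilting and $A\to\widetilde Q\to U'\to A[1]$ is a triangle whose last map is a right $\add U$-approximation, then $U\oplus\widetilde Q$ is silting.

\noindent (d) If $A$ is $\tau$-tilting finite then $|\Sigma(A)|=V(A)$.
\end{theorem}

The triangles in (b) are the {\bf exchange triangles}. We say that $A$ is {\bf pairwise $g$-convex} if, in each of them, $E$ has at most two indecomposable summands, counted with multiplicity. The basic silting complex with the same indecomposable summands as the complex $U\oplus\widetilde Q$ in (c) is the {\bf Bongartz completion} of $U$.

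For a basic silting complex $T$ let $\ell_T$ be the linear form on $V(A)$ which takes the value $1$ on the class of each indecomposable summand of $T$. By (a) it is integral on $K(A)$. For instance $\ell_A(\theta)=\sum_i\theta_i$ and $\ell_{A[1]}=-\ell_A$. The {\bf $g$-polytope} is
$$P(A)=\bigcup_T\,\{\theta\in C(T):\ell_T(\theta)\leq 1\}.$$

For a two-term complex $X$ put $M_X=H^0(X)$ and $M'_X=H^{-1}(\nu X)$, where $\nu$ is the Nakayama functor. For any module $L$, the map $\Hom(X^0,L)\to\Hom(X^{-1},L)$ has kernel $\Hom(M_X,L)$ and its cokernel is dual to $\Hom(L,M'_X)$. If $L=M_Y$ for a two-term complex $Y$ then that cokernel is $\Hom(X,Y[1])$. This gives the standard formulas
\begin{gather}
[X](L)=\dim\Hom(M_X,L)-\dim\Hom(L,M'_X),\label{euler}\\
\dim\Hom(X,Y[1])=\dim\Hom(M_Y,M'_X).\label{ar}
\end{gather}

\subsection{Reduction}

We use Jasso's reduction theorem, together with its effect on Grothendieck groups.

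\begin{theorem}\label{reduction} (\cite{Jas}, see \cite[\S 4]{AsaiWall} and \cite[\S 4]{AHIKM}) Let $U=U_1\oplus\dots\oplus U_r$ be basic presilting. There is an algebra $A_U$ with $n-r$ simple modules, and a linear map $\pi:V(A)\to V(A_U)$ which has kernel spanned by the $[U_j]$ and maps $K(A)$ onto $K(A_U)$, with the following property. The basic presilting complexes $U\oplus X_1\oplus\dots\oplus X_m$ over $A$ correspond bijectively to the basic presilting complexes $\overline X_1\oplus\dots\oplus\overline X_m$ over $A_U$, the $X_i$ and $\overline X_i$ being indecomposable, in such a way that $[\overline X_i]=\pi[X_i]$. The Bongartz completion of $U$ corresponds to $A_U$.
\end{theorem}

\begin{cor}\label{inherit} Every exchange triangle over $A_U$ has the terms $\overline X,\overline E,\overline{X'}$, where $X,E,X'$ are the terms of an exchange triangle over $A$ and $\overline E$ corresponds to what remains of $E$ when the summands in $\add U$ are deleted. In particular, if $A$ is pairwise $g$-convex then so is $A_U$.
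\end{cor}

\begin{proof} Lift the two silting complexes involved and apply $\pi$ to the equation $[X]+[X']=[E]$. By \ref{silting}(a), the middle term of the exchange triangle over $A_U$ is determined by its class.
\end{proof}

\subsection{Convex functions}

Call a function on an open convex set {\bf piecewise linear} if it is continuous and there are finitely many hyperplanes such that it is linear on each component of their complement. Near a point which lies on exactly one of those hyperplanes, say $\varphi=0$, the function is the sum of a linear form and $c|\varphi|$ for some constant $c$. It is convex there iff $c\geq0$.

\begin{lemma}\label{convex} Let $f$ be a continuous function on an open convex set $B\subseteq\R^n$.

\noindent (a) If $f$ is piecewise linear, and is convex near each point which lies on exactly one of the hyperplanes, then $f$ is convex.

\noindent (b) If $f\geq0$, and $f$ is convex near each point at which it is positive, then $f$ is convex.
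\end{lemma}

\begin{proof} (a) The function is convex on every segment which misses the pairwise intersections of the hyperplanes, and every segment in $B$ is a limit of such segments.

(b) Take a segment in $B$ and let $a$ be the affine function on it which agrees with $f$ at the ends, so $a\geq0$. Suppose that the maximum of $f-a$ is positive and consider the first point at which it is attained. This is an interior point and $f$ is positive there, so $f-a$ is convex near it. But $f-a$ is strictly smaller on one side of this point and no larger on the other, a contradiction.
\end{proof}

\section{Counting summands at real points}\label{seccount}

In this section $A$ is arbitrary.

Let $X\in\X$. By (\ref{ar}) we have $\Hom(M_X,M'_X)=0$. So, by (\ref{euler}), $[X](L)>0$ if $L$ is a non-zero quotient of $M_X$, and $[X](L)<0$ if $L$ is a non-zero submodule of $M'_X$. Letting $L$ range over the modules of both kinds, define
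$$m_X(\theta)=\min_L\frac{\theta(L)}{[X](L)}\qquad(\theta\in V(A)).$$
There is at least one such $L$, by (\ref{euler}) and because $[X]\neq0$. Only finitely many linear forms occur, since $\theta(L)$ depends only on the composition factors of $L$. Thus $m_X$ is concave, piecewise linear and positively homogeneous, hence superadditive, and
\begin{equation}\label{shift}
m_X(\theta+t[X])=m_X(\theta)+t\qquad(t\in\R).
\end{equation}
Put $m_X^+=\max(m_X,0)$ and $N_X=\{\theta:m_X(\theta)>0\}$. For a basic presilting complex $U=U_1\oplus\dots\oplus U_r$ put $N_U=\bigcap_jN_{U_j}$. These open convex cones were introduced by Asai \cite{AsaiWall}. Their basic properties are known, see \cite{AsaiWall}, \cite{AsaiNonrigid}, \cite{AsIy}, but we include proofs of what we need.

\begin{lemma}\label{mult} Let $X,Y\in\X$ and $\theta\in V(A)$.

\noindent (a) If $X\oplus Y$ is presilting then $m_X([Y])\geq0$.

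\noindent (b) If $N_X\cap N_Y\neq\emptyset$ then $X\oplus Y$ is presilting.

\noindent (c) If $\theta=\sum_ja_j[U_j]\in C(U)$, where $U$ is basic presilting, then $m_{U_j}(\theta)=a_j$ for each $j$, and $m_X(\theta)\leq0$ if $X$ is not a summand of $U$.

\noindent (d) $m_X(\theta)\leq\|\theta\|/\|[X]\|$.
\end{lemma}

\begin{proof} (a) By (\ref{ar}), $\Hom(M_X,M'_Y)=0=\Hom(M_Y,M'_X)$. So (\ref{euler}) gives $[Y](L)\geq0$ for quotients $L$ of $M_X$ and $[Y](L)\leq0$ for submodules $L$ of $M'_X$.

(b) Take $\theta$ in the intersection. The image $L$ of a non-zero map $M_X\to M'_Y$ would satisfy both $\theta(L)>0$ and $\theta(L)<0$. The same applies with $X$ and $Y$ interchanged, so the statement follows from (\ref{ar}).

(c) Suppose that $\theta\in N_X$ and let $T$ be any basic silting complex having $U$ as a summand. Since $N_X$ is open, it contains an interior point of $C(T)$. By (a), (\ref{shift}) and superadditivity, that point lies in $N_T$. So $T\oplus X$ is presilting by (b), and hence $X$ is a summand of $T$. If $X$ were not a summand of $U$ then, exchanging it by \ref{silting}(b), we could have chosen $T$ without $X$ as a summand. This proves the second assertion.

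Applying that assertion to $\theta-a_j[U_j]$ and the complex $U/U_j$ gives $m_{U_j}(\theta-a_j[U_j])\leq0$. The reverse inequality holds by (a). Now use (\ref{shift}).

(d) Write $[X]=\sum_ig_i[P_i]$ and choose $i$ with $|g_i|$ maximal. By (\ref{euler}), $S_i$ is a quotient of $M_X$ if $g_i>0$ and a submodule of $M'_X$ if $g_i<0$. In both cases $m_X(\theta)\leq\theta(S_i)/[X](S_i)=\theta_i/g_i$.
\end{proof}

Define
$$s_A(\theta)=\sum_{X\in\X}m^+_X(\theta).$$
By \ref{mult}(b) at most $n$ of the terms are non-zero. By \ref{mult}(c), $s_A=\ell_T$ on $C(T)$. In particular $s_A([E])$ is the number of indecomposable summands of $E$ whenever $E$ is presilting, and
\begin{equation}\label{polytope}
P(A)=\{\theta\in|\Sigma(A)|:s_A(\theta)\leq1\}.
\end{equation}
The zero set of $s_A$ is the complement of $\bigcup_XN_X$. Following \cite{AsaiNonrigid} we call it the {\bf purely non-rigid region} and denote it by $R_0(A)$. It meets $|\Sigma(A)|$ only in $0$.

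\begin{prop}\label{continuous} For every bounded function $\omega:\X\to\R$, the function $\sum_X\omega(X)m_X^+$ is continuous on $V(A)$. In particular $s_A$ is continuous.
\end{prop}

\begin{proof} By \ref{mult}(c), distinct members of $\X$ have distinct classes. So, given $b>0$, only finitely many of them satisfy $\|[X]\|\leq b$, and the corresponding partial sum is continuous. By \ref{mult}(d) the rest of the sum has absolute value at most $n\sup|\omega|\cdot\|\theta\|/b$. Thus the partial sums converge uniformly on bounded sets.
\end{proof}

Next we compare $s_A$ with $s_{A_U}$. Fix a basic presilting complex $U=U_1\oplus\dots\oplus U_r$ and let $\pi$ be as in \ref{reduction}. The cone $N_U$ is an open neighbourhood of $[U]\in\ker\pi$, so $\pi(N_U)=V(A_U)$. Also $N_U+C(U)\subseteq N_U$, by \ref{mult}(a).

\begin{lemma}\label{compare} (a) If $\theta\in N_U$ and $\pi\theta\in|\Sigma(A_U)|$ then $\theta\in C(T)$ for some basic silting complex $T$ having $U$ as a summand.

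\noindent (b) Suppose that $|\Sigma(A_U)|$ is dense in $V(A_U)$. Then $N_U\cap|\Sigma(A)|$ is dense in $N_U$ and, for all $\theta$ in the closure of $N_U$ and all $c_1,\dots,c_r\geq0$,
\begin{gather}
s_A(\theta)=\sum_jm_{U_j}(\theta)+s_{A_U}(\pi\theta),\label{split}\\
m_{U_i}\Big(\theta+\sum_jc_j[U_j]\Big)=m_{U_i}(\theta)+c_i\qquad(1\leq i\leq r).\label{translate}
\end{gather}
\end{lemma}

\begin{proof} (a) By \ref{reduction} we can write $\theta=\sum_ja_j[U_j]+\sum_ib_i[X_i]$, where $T=U\oplus\bigoplus_iX_i$ is basic silting, the $b_i$ are non-negative and the $a_j$ are real. Suppose that the least $a_j$ is $-t$ with $t\geq0$. Then $\theta+t[U]$ lies in $N_U\cap C(T)$ and its coefficient at some $[U_j]$ is $0$, contrary to \ref{mult}(c). So every $a_j$ is positive.

(b) Since $\pi$ is an open map, the points considered in (a) are dense in $N_U$. Both formulas hold at those points by \ref{mult}(c), and hence on the closure by \ref{continuous}.
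\end{proof}

\begin{example}\label{kronecker} For the Kronecker algebra $A$, with its vertices suitably numbered, the classes of the members of $\X$ are $(0,1)$, $(-1,0)$ and the $(m+1,-m)$ and $(m,-m-1)$ for $m\geq0$. So
$$s_A(\theta)=\max\{\theta_1+\theta_2,\ -\theta_1-\theta_2,\ \theta_2-\theta_1\}.$$
The region $R_0(A)$ is the ray through $(1,-1)$, and $P(A)$ is a half-strip with the non-zero points of that ray removed.

For $A\times k$ the function is $s_A(\theta_1,\theta_2)+|\theta_3|$. The complement of the fan is now the half-plane $\{(t,-t,\theta_3):t>0\}$. It has codimension $1$, so it cannot be avoided by moving a segment slightly, and the function is positive at most of its points.
\end{example}

\section{Convexity near a presilting complex}\label{seclocal}

This section contains the inductive step. We will prove in Section \ref{secmain} that every pairwise $g$-convex algebra $B$ has the following property.

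\medskip
\noindent $(\ast)$ \ {\em The set $|\Sigma(B)|$ is dense in $V(B)$, there are only finitely many distinct forms $\ell_T$ on $V(B)$, and $s_B$ is their maximum.}
\medskip

\begin{prop}\label{local} Let $A$ be pairwise $g$-convex and suppose that $(\ast)$ holds for all pairwise $g$-convex algebras with fewer simple modules. Then $s_A$ is convex on $N_U$ for every non-zero basic presilting complex $U$.
\end{prop}

\begin{proof} We use descending induction on the number $r$ of summands of $U=U_1\oplus\dots\oplus U_r$. Put $W=V(A_U)$ and $\sigma=s_{A_U}$. By \ref{inherit} the algebra $A_U$ satisfies $(\ast)$, so $\sigma$ is convex and piecewise linear, and \ref{compare}(b) applies.

Choose a linear form $\lambda$ on $V(A)$ with $\lambda([U_j])=1$ for all $j$. If two points of $N_U$ have the same image under $\pi$ then they become equal after adding suitable elements of $C(U)$. So, by (\ref{translate}), there is a well-defined function $F$ on $W$ with
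$$F(\pi\theta)=\lambda(\theta)-\sum_jm_{U_j}(\theta)\qquad(\theta\in N_U).$$
It is convex and positively homogeneous, because the right-hand side is so and $N_U$ is a convex cone which maps onto $W$. It is also piecewise linear: this is seen near $0$ by using an affine section of $\pi$ through $[U]$, and then everywhere by homogeneity. By \ref{mult}(c), applied to $[U]+[Y]$,
\begin{equation}\label{valueF}
F(\pi[Y])=\lambda([Y])\quad\mbox{whenever $U\oplus Y$ is basic presilting.}
\end{equation}
Set $G=\sigma-F$. By (\ref{split}) we have $s_A=G\circ\pi+\lambda$ on $N_U$, so we must show that $G$ is convex. If $r=n$ then $W=0$ and there is nothing to prove. So assume that $m=n-r\geq1$.

\medskip
{\em Step 1: $G$ is convex near each point $y$ with $\sigma(y)>0$.} Choose $\theta\in N_U$ with $\pi\theta=y$. By (\ref{split}) there is $X\in\X$, not a summand of $U$, with $\theta\in N_X$. By \ref{mult}(b), $U\oplus X$ is presilting. By the descending induction, $s_A$ is convex on $N_{U\oplus X}$. Hence $G$ is convex on $\pi(N_{U\oplus X})$, which is an open convex neighbourhood of $y$.

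\medskip
Let $e_1,\dots,e_m\in W$ be the classes of the indecomposable projective $A_U$-modules and put
$$x=e_1+\dots+e_m,\qquad\ell=\ell_{A_U},\qquad H=\ker\ell,\qquad Z=\{y\in W:\sigma(y)=0\}.$$
By $(\ast)$ we have $\sigma\geq|\ell|$, so $Z\subseteq H$. Note that $\sigma(x)=\sigma(-x)=\ell(x)=m$.

\medskip
{\em Step 2: we have}
\begin{equation}\label{bend}
F(x)+F(-x)\leq2m.
\end{equation}
There are three cases.

Suppose first that $m=1$, and let $X,E,X'$ be the terms of the exchange triangle belonging to $U$. Then $\{\pi[X],\pi[X']\}=\{x,-x\}$. So (\ref{valueF}) gives $F(x)+F(-x)=\lambda([E])$. This is the number of indecomposable summands of $E$, which is at most $2$.

Suppose next that $Z\neq H$, and take $h\in H\setminus Z$. The line $h+\R x$ meets $H$ only in $h$, so it misses $Z$. By Step 1, $G$ is convex on this line. Therefore $G(h+tx)+G(h-tx)\geq2G(h)$ for all $t>0$. Dividing by $t$ and letting $t\to\infty$ gives $G(x)+G(-x)\geq0$, which is (\ref{bend}).

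Suppose finally that $m\geq2$ and $Z=H$. The function $\sigma$ is subadditive and vanishes on the subspace $H$, so it is constant on the cosets of $H$. Hence $\sigma=|\ell|$. Let $T=U\oplus Q$ be the Bongartz completion of $U$, where $Q=Q_1\oplus\dots\oplus Q_m$ and $\pi[Q_i]=e_i$. Each $Q_i$ is a summand of the term $\widetilde Q$ in a triangle
\begin{equation}\label{bongartz}
A\to\widetilde Q\to U'\to A[1],\qquad U'\in\add U.
\end{equation}
Let $Q'_i$ be the other complement of $T/Q_i$. Since $\Hom(A,Q'_i[1])=0=\Hom(U',Q'_i[1])$, we have $\Hom(Q_i,Q'_i[1])=0$. So the exchange triangle, being non-split, has the form
$$Q_i\to E_i\to Q'_i\to Q_i[1].$$
Put $y=\pi[Q'_i]$ and choose $j\neq i$. Then $y$ and $y+e_j$ are the classes of presilting complexes over $A_U$ with one and two summands respectively. So $|\ell(y)|=1$ and $|\ell(y)+1|=2$, whence $\ell(y)=1$ and $\ell(\pi[E_i])=2$. This says that $E_i$ has two indecomposable summands in $\add Q$. Since $A$ is pairwise $g$-convex it has no others, so $E_i\in\add Q$.

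Because $\Hom(Q'_i,U[1])=0$, every map $Q_i\to U$ factors through $Q_i\to E_i$. The latter is a radical map, since $Q_i$ is not a summand of $E_i$. As this holds for every $i$, we get $\Hom(Q,U)=\Hom(Q,U)\cdot\rad\End(Q)$, and so $\Hom(Q,U)=0$. It follows from (\ref{bongartz}) that the split embedding $Q_i\to\widetilde Q$ factors through $A$. Thus $Q$ is a projective module, placed in degree $0$, and $Q[1]$ is a two-term complex. Moreover $U\oplus Q[1]$ is presilting: we have $\Hom(Q[1],U[1])=0$ by what was just shown, and $\Hom(U,Q[2])=0$ for reasons of degree. It is basic because $\pi[Q_i[1]]=-e_i\neq0$. Now (\ref{valueF}) gives $F(x)+F(-x)=\lambda([Q])+\lambda([Q[1]])=0$. This completes the proof of (\ref{bend}).

\medskip
{\em Step 3: $G$ is convex.} Choose finitely many hyperplanes, $H$ among them, such that $G$ is linear on each component of their complement. Let $h$ lie on exactly one of these hyperplanes. By \ref{convex}(a) it is enough to show that $G$ is convex near $h$. By Step 1 we may assume that $h\in Z$, so the hyperplane is $H$. For $t>0$ we have $\sigma(h\pm tx)\geq|\ell(h\pm tx)|=tm$, and therefore
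$$\sigma(h+tx)+\sigma(h-tx)-2\sigma(h)\geq2tm.$$
On the other hand, by subadditivity of $F$ and (\ref{bend}),
$$F(h+tx)+F(h-tx)-2F(h)\leq t\big(F(x)+F(-x)\big)\leq2tm.$$
So $G(h+tx)+G(h-tx)\geq2G(h)$. Near $h$ the function $G$ is the sum of a linear form and $c|\ell|$, and this inequality shows that $c\geq0$, as required.
\end{proof}

\section{The closure of the $g$-polytope}\label{secmain}

\begin{theorem}\label{main} For a finite-dimensional algebra $A$ over any field the following are equivalent:

\noindent (i) $A$ is pairwise $g$-convex;

\noindent (ii) the function $s_A$ is convex;

\noindent (iii) the closure $\overline{P(A)}$ is convex.

\noindent If these conditions hold then $|\Sigma(A)|$ is dense in $V(A)$, we have $\ell_T([P_i])\in\{0,1,-1\}$ for every basic silting complex $T$ and every $i$, the function $s_A$ is the maximum of the finitely many forms $\ell_T$, and
$$\overline{P(A)}=\{\theta\in V(A):\ell_T(\theta)\leq1\mbox{ for all }T\}.$$
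\end{theorem}

\begin{proof} We show by induction on $n$ that (i) implies (ii) and the final assertions, which include $(\ast)$. The case $n=0$ is trivial, so let $n\geq1$.

The function $s_A$ is non-negative and, by \ref{continuous}, continuous. The set on which it is positive is the union of the open cones $N_X$, and it is convex on each of these by \ref{local}. So $s_A$ is convex by \ref{convex}(b).

Each form $\ell_T$ agrees with $s_A$ on a non-empty open set, so $\ell_T\leq s_A$ everywhere. Since $s_A(\pm[P_i])=1$, the integer $\ell_T([P_i])$ is $0$, $1$ or $-1$. In particular there are only finitely many distinct forms $\ell_T$.

Taking $T=A$ and $T=A[1]$ we see that $R_0(A)$ lies in the hyperplane $\ker\ell_A$. Every other point lies in some $N_X$. By \ref{inherit}, the inductive hypothesis and \ref{compare}(b), $N_X$ is contained in the closure of $|\Sigma(A)|$. So $|\Sigma(A)|$ is dense. The continuous functions $s_A$ and $\max_T\ell_T$ agree on this dense set, hence are equal. By (\ref{polytope}) and density, $\overline{P(A)}$ contains the open set $\{s_A<1\}$, and so equals $\{s_A\leq1\}$. This completes the induction, and also shows that (i) implies (iii).

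For the converses, take an exchange triangle with terms $X,E,X'$. Then $\frac12[E]$ is the midpoint of $[X]$ and $[X']$. If (ii) holds it follows that $s_A(\frac12[E])\leq1$. The same follows if (iii) holds, since $\overline{P(A)}\subseteq\{s_A\leq1\}$ by (\ref{polytope}) and \ref{continuous}. In either case $E$ has $s_A([E])\leq2$ indecomposable summands.
\end{proof}

Thus $\overline{P(A)}$ is the closed convex hull of a set of lattice points, and it is polar to a lattice polytope, namely the convex hull of the $\ell_T$. This extends the reflexivity theorem of \cite{AHIKM}. For a given $n$ only finitely many polyhedra can occur. The unbounded directions of the polyhedron account for all the points outside the fan, in the following way.

\begin{cor}\label{recession} Let $A$ be pairwise $g$-convex.

\noindent (a) The purely non-rigid region $R_0(A)$ is the recession cone of $\overline{P(A)}$. It is a rational polyhedral cone contained in the hyperplane $\sum_i\theta_i=0$, and it is zero iff $A$ is $\tau$-tilting finite.

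\noindent (b) For each $\theta\in V(A)$ the vector $\eta=\theta-\sum_Xm^+_X(\theta)[X]$ lies in $R_0(A)$, and $\theta\in|\Sigma(A)|$ iff $\eta=0$. If $\theta$ is a lattice point then the $m_X^+(\theta)$ are integers, so $\eta$ is a lattice point.
\end{cor}

\begin{proof} (a) By \ref{main}, $R_0(A)$ is defined by the finitely many integral inequalities $\ell_T\leq0$, which include $\pm\ell_A\leq0$. So it is zero iff $\overline{P(A)}$ is bounded. That holds iff $\X$ is finite, because the classes of the members of $\X$ are distinct lattice points and $P(A)$ is a union of simplices spanned by them and $0$.

(b) Let $U=\bigoplus_jU_j$ be the sum of those $X\in\X$ with $\theta\in N_X$. It is presilting by \ref{mult}(b). If $U=0$ then $\eta=\theta\in R_0(A)$, so suppose that $U\neq0$. By \ref{inherit} and \ref{main} we may use \ref{compare}(b), and (\ref{split}) gives $s_{A_U}(\pi\theta)=0$.

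Put $\theta_t=\theta-t\sum_jm_{U_j}(\theta)[U_j]$ for $0\leq t\leq1$. Whenever $\theta_t$ is in the closure of $N_U$, formula (\ref{translate}) gives $m_{U_j}(\theta_t)=(1-t)m_{U_j}(\theta)$. Hence $\theta_t$ cannot reach the boundary of $N_U$ while $t<1$. So $\eta=\theta_1$ is in the closure of $N_U$, and (\ref{split}) gives $s_A(\eta)=0$. If $\eta=0$ then $\theta\in C(U)$, and the converse implication is \ref{mult}(c).

On $N_X$ the function $m_X$ is the minimum of those linear forms with which it agrees on some non-empty open subset of $N_X$. By density each such open set meets the interior of a maximal cone $C(T)$. There, by \ref{mult}(c), $m_X$ is a coordinate with respect to a $\Z$-basis of $K(A)$. So these forms are integral, which proves the last assertion.
\end{proof}

Recall that a {\bf brick} is a module whose endomorphism ring is a division ring. A non-zero module $M$ is {\bf $\theta$-stable} if $\theta(M)=0$ and $\theta(L)<0$ for each non-zero proper submodule $L$. The $\theta$-stable modules are bricks, and there are no non-zero maps between non-isomorphic ones. We quote the main result of Mousavand and Paquette.

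\begin{theorem}\label{mopa} \cite{MoPa} Suppose that $k$ is algebraically closed and that some lattice point lies outside $|\Sigma(A)|$. Then, for some $\theta$ and some $d$, there are infinitely many non-isomorphic $\theta$-stable $A$-modules of dimension $d$.
\end{theorem}

\begin{cor}\label{demonet} Let $A$ be pairwise $g$-convex and $\tau$-tilting infinite. Then some lattice point $g$ with $\sum_ig_i=0$ lies outside $|\Sigma(A)|$. If $k$ is algebraically closed then $A$ has infinitely many pairwise $\Hom$-orthogonal bricks of the same dimension.
\end{cor}

\begin{proof} By \ref{recession}(a), $R_0(A)$ contains a non-zero lattice point, and such a point is not in $|\Sigma(A)|$. Now apply \ref{mopa}.
\end{proof}

\section{Extension to weighted middle terms}\label{secfurther}

The existence of a lattice point outside the fan needs less than pairwise $g$-convexity. Given $\omega:\X\to\R$, extend it additively to all presilting complexes. Say that $\omega$ is an {\bf admissible weight} if there are constants $0<c\leq c'$ with $c\leq\omega\leq c'$ on $\X$, and there is a finite set $\X_0\subseteq\X$ such that
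$$\omega(X)+\omega(X')\geq\omega(E)$$
for every exchange triangle with terms $X,E,X'$ in which $X,X'\notin\X_0$. This is modelled on the subadditive functions of Happel, Preiser and Ringel \cite{HPR}. If $A$ is pairwise $g$-convex then the constant function $1$ is admissible.

A real weight need not give rational linear forms, so we cannot argue as in \ref{demonet}. Instead we approximate a limiting ray, which might be irrational, by lattice points.

\begin{theorem}\label{weighted} Suppose that $A$ has an admissible weight and that every lattice point lies in $|\Sigma(A)|$. Then $A$ is $\tau$-tilting finite.
\end{theorem}

\begin{proof} We use induction on $n$, the case $n=0$ being trivial. Let $\omega$, $c$ and $\X_0$ be as above.

Take $X\in\X$. By \ref{inherit}, $\omega$ induces an admissible weight for $A_X$. Any lattice point of $V(A_X)$ is the image of a lattice point of $V(A)$ which, after adding a large multiple of $[X]$, lies in $N_X$. By hypothesis and \ref{mult}(c), that point lies in the cone of a presilting complex having $X$ as a summand. So every lattice point of $V(A_X)$ lies in $|\Sigma(A_X)|$ and, by induction, $A_X$ is $\tau$-tilting finite. Thus only finitely many basic silting complexes have $X$ as a summand. By \ref{silting}(d) and \ref{compare}(a) their cones cover $N_X$.

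Suppose, for a contradiction, that $\X$ is infinite. Choose distinct $X_1,X_2,\dots\in\X$ such that $[X_i]/\|[X_i]\|$ converges, say to $\theta$. Then $\|\theta\|=1$. By \ref{continuous}, $s_A(\theta)=\lim 1/\|[X_i]\|=0$, so $\theta\notin|\Sigma(A)|$. We can therefore choose an open ball $B$ about $\theta$ which misses the finitely many cones $C(T)$ for which $T$ has a summand in $\X_0$.

Put $f=\sum_X\omega(X)m_X^+$. This function is continuous, non-negative and positively homogeneous, and $f(\theta)=0$. We claim that it is convex on $B$. A point of $B$ at which $f$ is positive lies in some $B\cap N_X$, and $f$ is piecewise linear on that set, being linear on each of the finitely many cones which cover it. Consider a common facet of two maximal cones which meets $B$, and let $Y,E,Y'$ be the terms of its exchange triangle. Neither $Y$ nor $Y'$ is in $\X_0$. The linear form which agrees with $f$ on the cone containing $[Y]$ takes the value $\omega(E)-\omega(Y)\leq\omega(Y')$ at $[Y']$. So $f$ is convex across the facet. By \ref{convex}(a), $f$ is convex on $B\cap N_X$, and the claim follows from \ref{convex}(b).

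Since $f$ is convex near $\theta$ and vanishes there, we can find $\delta,L>0$ such that $f(\theta+y)\leq L\|y\|$ whenever $\|y\|\leq\delta$. By homogeneity,
$$f(t\theta+y)\leq L\|y\|\qquad\mbox{for all $t\geq1$ and $\|y\|\leq\delta$.}$$
By Dirichlet's theorem on simultaneous approximation there are an integer $t\geq1$ and a lattice point $g$ with $\|g-t\theta\|<\min\{1,\delta,c/L\}$. Then $g\neq0$ and $f(g)<c$. But $g\in|\Sigma(A)|$, so by \ref{silting}(a) it is the class of a non-zero presilting complex. Hence $f(g)\geq c$, a contradiction.
\end{proof}

\begin{cor}\label{weightedbricks} Let $A$ be $\tau$-tilting infinite, and suppose that it has an admissible weight. This is so, for instance, if only finitely many pairs $X,X'$ occur in exchange triangles with three or more middle terms. Then some lattice point lies outside $|\Sigma(A)|$. If $k$ is algebraically closed then $A$ has infinitely many pairwise $\Hom$-orthogonal bricks of the same dimension.
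\end{cor}

\begin{proof} Combine \ref{weighted} and \ref{mopa}.
\end{proof}

\end{document}
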